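\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def \beq {\begin{equation}}
\def \eeq {\end{equation}}
\def\ket#1{\left| #1\right>}

\begin{document}

\title{Fault-tolerant Quantum Communication near the Single-Link Rate\\ with Two Qubits per Node}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a quantum repeater with two qubits per node can distribute entanglement over any distance at almost the rate of one elementary link. Links, gates, measurements and memories may all be noisy, and no repeater stores a qubit for more than one clock cycle. Below a constant error threshold, the guaranteed rate and fidelity are independent of distance. For error probability $p$, the distillable entanglement per cycle reaches $1-O(p\ln^7(1/p))$, while nodes of unlimited size cannot exceed $1-\Omega(p\ln(1/p))$. A run over $N$ links lasts $O(\ln N)$ cycles, which is optimal. As a consequence, a planar strip of logarithmic width can create long-range entanglement in constant time.
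\end{abstract}

\maketitle

Entanglement shared between distant parties is the basic resource of quantum cryptography and of quantum networks. Photon loss prevents its direct distribution over long fibers. A quantum repeater therefore divides the channel into $N$ short links, entangles neighboring nodes, and connects the links while removing errors~\cite{briegel}. Its cost is measured by the size of the nodes, by the time for which they must remain coherent, and by the time spent on each delivered pair.

Existing protocols trade these costs against each other. Childress, Taylor, S{\o}rensen and Lukin showed that nested purification needs only two qubits per node~\cite{childress}. Their time per pair grows polynomially with $N$, and their analysis neglects memory decoherence, which limits the range of such schemes~\cite{hartmann}. Encoded repeaters are fast, but use a number of qubits per node that grows polylogarithmically with $N$~\cite{jiang}. Hashing gives a constant yield, again with growing nodes~\cite{zwerger}. For nodes of bounded size, Harley and K\"onig~\cite{harley}, developing a proposal of Perseguers {\it et al.}~\cite{perseguers}, create one distant pair in constant time on a planar strip of polylogarithmic width. Executing its rows in sequence would give a chain that spends polylogarithmic time on each pair. Whether logarithmic width suffices has been posed as an open question~\cite{cao}. Gidney and Bergamaschi constructed a memory on a line of qubits with a guaranteed coding rate of $5\%$ and subexponential error suppression~\cite{gidney}. Noisy encoding and decoding with constant overhead are also known for large processors~\cite{interfaces}.

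In this Letter we show that two-qubit nodes with noisy memories achieve a rate close to that of a single link, together with the shortest possible scaling of the run time. As in Refs.~\cite{perseguers,harley}, distance plays the role of time in a one-dimensional circuit. As in Refs.~\cite{yamasaki,gidney}, this circuit concatenates codes of growing size, and as in Ref.~\cite{gidney} it is built from Pauli measurements. We add two ingredients. First, eight nodes can measure an arbitrarily long parity check without slowing the flow of pairs. Second, we track the number of bits needed to describe each logical error, which avoids losing a constant factor in the error exponent at every level. We first specify the model and the result, then construct the protocol level by level, and finally discuss optimality and implementation.

The chain consists of nodes $0,\dots,N$, with Alice and Bob at the ends. Each node has a communication qubit and a memory qubit. Time is divided into cycles of fixed duration. In the first half of a cycle the links $(0,1),(2,3),\dots$ prepare $(\ket{00}+\ket{11})/\sqrt2$ on their communication qubits, and in the second half the other links do so. After each half, a node performs a bounded number of Clifford gates and Pauli measurements. The end nodes hand their qubits to the users. All outcomes are sent to Bob, and classical processing is perfect.

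A {\em physical location} is one node during one cycle. At a faulty location the two qubits undergo arbitrary operations and the outcomes may be wrong. An imperfect or missing link pair counts as a fault of its left node. We assume only that the set $\mathcal F$ of faulty locations obeys
\beq
\Pr(S\subseteq\mathcal F)\le p^{|S|}\quad\text{for every set }S. \label{noise}
\eeq

Our result is the following. Let $N\ge2$, $0<\delta\le1/2$ and $\Lambda=\ln(2/\delta)$. There is a fixed schedule of
\beq
n\le C(\Lambda/\delta)^2\ln N \label{time}
\eeq
cycles which delivers at least $(1-\delta)n$ pairs, where $C$ is an absolute constant. If $Cp\Lambda^7\le\delta$, then after a Pauli correction computed by Bob every pair has fidelity
\beq
F\ge1-Cp\Lambda^7/\delta . \label{fid}
\eeq
Moreover, the outcomes of Bell measurements on all delivered pairs would have joint entropy
\beq
H\le Cn\Lambda^5h(p), \label{ent}
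\eeq
where $h$ is the binary entropy. Runs can follow each other without a pause. For example, $\delta=1/2$ gives one pair every two cycles with infidelity $O(p)$ at any distance.

\begin{figure}
\begin{tabular}{|l|p{2.35in}|}
\hline
first half & Receive $a_j$ and apply a one-qubit Clifford gate. If $a_{j-1}$ was kept, apply CNOT$(a_{j-1}\!\to\!a_j)$ and measure $X$ on $a_{j-1}$. Move $a_j$ to the memory. Measure $Z$ on it nondestructively, if scheduled.\\
\hline
second half & Receive $b_j$, apply CNOT$(a_j\!\to\!b_j)$ and measure $Z$ on $b_j$. Either keep $a_j$ or measure $X$ on it.\\
\hline
\end{tabular}
\caption{Cycle $j$ at an odd node. The qubits $a_j$ and $b_j$ belong to the left and right link. At most two qubits are present at any time.}
\label{node}
\end{figure}

We begin with a repeater without errors. If every node makes a Bell measurement in every cycle, the partners of Alice's $n$ qubits are teleported to Bob. We regard these partners as a row of qubits, the {\em stream}, indexed by the cycle number $j$. Figure~\ref{node} modifies this procedure. A Bell measurement consists of CNOT$(a_j\to b_j)$ followed by measurements of $Z$ on $b_j$ and $X$ on $a_j$. Its first two operations commute with CNOT$(a_j\to a_{j+1})$. The node therefore acts as if it first applied all its gates and $Z$ measurements to the $a_j$, and then teleported them. On any disjoint intervals of the stream it can thus apply an {\em ascending staircase}, that is, the gates CNOT$(j\to j+1)$ in order of increasing $j$. This is a teleported form of a quantum shift register~\cite{wilde}.

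An even node receives $b_j$ first and runs the mirror image of this procedure. A unitary on halves of Bell pairs equals its transpose on the other halves~\cite{chuang}, so the node applies {\em descending} staircases, which are the inverses of ascending ones. We call an odd node and the next even node a {\em layer}. A Pauli fault in cycle $j$ becomes a bounded number of Pauli errors and outcome flips in this layer. They affect qubit $j$, and also qubit $j-1$ if a CNOT joins the two. All Pauli corrections, here and below, are only recorded by Bob and used to reinterpret later outcomes. No repeater waits for them.

It suffices to analyze Pauli faults. Fix $\mathcal F$ and the measurement record, and expand the faulty operations in Pauli operators. There are at most $2^{c}$ patterns per location, where $c$ denotes a sufficiently large constant. Each Pauli pattern will yield a definite product of Bell states, so a Bell measurement of the true output can only return a result produced by some pattern on $\mathcal F$. The success conditions we use depend on $\mathcal F$ alone, and hence apply to arbitrary faults.

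Four layers can measure any Pauli operator $G$ on an interval of the stream. Rotate the qubits in its support $J$ so that $G$ becomes a product of $Z$'s. Let the interval end at the last element of $J$, and cut it into parts after each element of $J$. A descending staircase on each part maps the bit values $x_i$ to $y_i=x_i\oplus x_{i-1}$, with $y_i=x_i$ at the start of a part. An ascending staircase on the whole interval then gives
\beq
z_i=x_i\oplus\bigoplus_{j\in J,\ j<i}x_j . \label{parity}
\eeq
We measure the last qubit and undo the gates. We call this a {\em sweep}. Sweeps on disjoint intervals run in parallel.

A fault in a sweep can damage many qubits, but only in a few ways. Move a one-qubit error to the start of the sweep if it precedes the measurement, and to the end otherwise; the two cases are mirror images. A $Z$ error becomes the product of $Z$'s that corresponds to $x_i$, $y_i$ or $z_i$. An $X$ error amounts to flipping one $y_i$ or two consecutive ones, and flipping $y_i$ flips $x$ from $i$ to the end of its part. Define a {\em piece} as the restriction to an interval of $G$, of $X\otimes\dots\otimes X$, or of $Z\otimes\dots\otimes Z$. A one-qubit error is a product of at most two pieces. Each fault thus leaves a bounded number of pieces inside the interval, and possibly flips the outcome.

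Small codes that correct such propagated errors are known~\cite{bare}; we obtain large ones by a random choice. Let $U$ be a uniformly random Clifford operation on $\nu$ qubits, and take $G_i=UZ_iU^\dagger$, $i\le r$, as stabilizer generators. We ignore phases. Condition on the images of $a<\nu$ independent Pauli operators. By Witt's theorem, any linear isomorphism between subgroups that preserves commutation relations extends to a Clifford operation~\cite{artin}. The image of an operator outside the group generated by the $a$ operators is therefore uniform over the operators outside the image group with the right commutation relations. Their number is at least
\beq
2^{2\nu-a}-2^a\ge2^{2\nu-a-1}. \label{witt}
\eeq
The same holds for preimages. Only $2^{2\nu-r}$ operators commute with $Z_1,\dots,Z_r$. Hence, if an error $E$ is determined by the $a$ images and lies outside the group they generate,
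\beq
\Pr(E\text{ has zero syndrome})\le2^{a+1-r}. \label{undet}
\eeq

For the first level of encoding, take a large constant $C_0$ and a block of $\ell$ qubits with $r$ generators, where
\beq
t=\lceil C_0\Lambda\rceil,\qquad r=t^2,\qquad \ell=\lceil8t^2/\delta\rceil .
\eeq
The ratio $\log_2(\ell/\delta)/t$ becomes arbitrarily small, uniformly in $\delta$, as $C_0$ grows. Allowing $G$ to be any generator, there are at most $\ell^{6ct}$ ways to specify a product of up to $2ct$ pieces. Each product depends on at most $2ct$ generators. By Eq.~(\ref{undet}), the probability that some product has zero syndrome without being a stabilizer is at most $\ell^{6ct}2^{2ct+1-r}<1$. We fix a code for which this does not happen. It corrects every product of $ct$ pieces.

The standard form of a stabilizer code~\cite{thesis} provides one-qubit Pauli operators $Q_1,\dots,Q_r$ on distinct qubits whose syndromes are linearly independent. The other $K_1=\ell-r$ qubits carry the data. For a Pauli operator $P$ on them, the logical operator $\bar P$ is $P$ times the product of $Q_i$'s that cancels its syndrome. To encode, we prepare $Q_i=1$, measure the generators, and fix their signs with the $Q_i$. To undo the encoding, we measure the $Q_i$ and correct the known sign relating $P$ to $\bar P$ (compare Ref.~\cite{lodyga}). Both procedures take $O(r)$ sweeps.

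To make measurements reliable we use Shor's repetition rule and cat states~\cite{shor}. A {\em vote} repeats a list of commuting measurements for $(t+1)^2$ rounds. It keeps the first record that appears $t+1$ times in succession, or the last record if none does. With at most $t$ faults, some $t+1$ successive rounds are fault-free and agree, and any $t+1$ rounds include a fault-free one. The vote then returns the record of a fault-free round, which we call {\em selected}.

To {\em release} a cat qubit $q$ onto a one-qubit Pauli operator $Q$, we measure $X_qQ$ with result $\sigma$, measure $Z_q$ with result $(-1)^z$, and apply $Q^z$. Up to an input-independent factor, the effect is
\beq
\ket{x}_q\ket\psi\mapsto(\sigma Q)^x\ket\psi . \label{release}
\eeq
Releasing the qubits of $\ket{0\dots0}+\ket{1\dots1}$ onto the factors of $\bar P$ therefore measures $\bar P$, with outcome $\prod\sigma$.

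We need this only for $P$ of weight at most two, on one block or two adjacent blocks, so $\bar P$ has weight at most $w=2(r+1)$. Each block is followed in the stream by $w$ work qubits. The cat is prepared there, between the two blocks if there are two. We start from $\ket{+}$ states, vote on all neighboring $ZZ$ operators, and apply the indicated $X$ corrections. With at most $t$ faults, $X$ errors remain only on qubits hit after the selected round. Cat qubits assigned to the left block are released from left to right, and the others from right to left. No sweep then crosses a cat qubit that is still waiting. An $X$ error on a cat qubit causes one error on the block, and a $Z$ error only flips the outcome. Each fault again leaves at most $c$ pieces on each block.

We can now describe the structure shared by all levels. At level $k\ge1$ the stream is a row of {\em sites}, each holding $K_k$ logical qubits in one block. A level-1 site occupies $\ell+w$ stream qubits. In a level-$k$ step, the row is divided into single sites and adjacent pairs, the {\em level-$k$ locations}. Each measures a logical Pauli operator $P$ of weight at most two. On a pair, $P$ acts on both sites, and on an idle site it is the identity. A location consists of three parts:

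(i) On each block separately, $2g$ {\em checks}, where $g>t$. A check is a vote on the generators followed by a recovery.

(ii) A vote on the generators and $\bar P$ together, followed by a recovery. The outcome is flipped if the recovery anticommutes with $\bar P$.

(iii) A vote on the generators and a recovery.

Every recovery is a Pauli operator with the observed syndrome. In (ii) and (iii) the blocks are treated jointly, and the recovery may depend on $P$. The timetables of (i) and (iii) do not depend on $P$. A decoder consists of (i) followed by undoing the encoding. We pad locations, encoders and decoders to a common duration of $\tau_k$ steps of level $k-1$, counting a layer as a level-0 step. Let $V_k$ be the number of lower-level locations in five level-$k$ steps on one site.

Syndromes and differences between repeated records vanish without faults, so a Pauli fault pattern fixes their values. All other corrections are controlled by parities of outcomes. The faulty circuit therefore equals the ideal one up to a fixed Pauli error and fixed outcome flips.

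To assign these errors to locations we use a variant of level reduction~\cite{agp}. In each part (i), place an {\em anchor} at the end of the first fault-free check. There the block is in the code space. If all $2g$ checks contain faults, place a {\em forced} anchor after check $g$. At that point insert, for the analysis only, two copies of a Pauli operator that returns the block to the code space, one on each side of the anchor. The {\em region} of a location $u$ extends from its anchors to the next anchors on the same blocks. Regions are disjoint, and each lies in a fixed set of at most $V_k$ lower-level locations. Logical Pauli corrections commute through checks and may be postponed to the anchors. Each region thus performs its logical measurement up to a {\em level-$k$ fault}: a logical Pauli error on its sites and a possible outcome flip. If none of its anchors is forced, this fault is determined by $P$ and the faults inside the region.

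The level-$k$ fault is trivial under two conditions. The region must contain at most $t$ faults. In addition, each error created between successive selected rounds must be corrected by the next recovery, up to stabilizers and, in (ii) and (iii), up to $\bar P$. Indeed, no anchor is then forced, and each recovery removes the error present at its selected round. The outcome in (ii) is therefore correct. A leftover factor $\bar P$ acts trivially once $\bar P$ has been measured, and the final fault-free checks leave no error.

At level 1 we take $g=t+1$ and call a location {\em bad} if its region has more than $t$ faults. Other locations satisfy both conditions. A round takes $O(t^2)$ layers, so
\beq
\tau_1=O(t^5),\qquad V_1=O(\ell t^5)=O(\Lambda^7/\delta).
\eeq
For $C_0$ large we have $2V_1\le2^{t/2}$, and for $C$ large $V_1p\le1/2$. Since regions are disjoint, Eq.~(\ref{noise}) and a union bound give
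\beq
\Pr(\text{all }u\in S\text{ bad})\le(V_1p)^{(t+1)|S|}\le\left(\tfrac12\,p\,2^{-t/2}\right)^{|S|}. \label{base}
\eeq

Higher levels are built by induction. The hypothesis is that every level-$k$ location $u$ has an integer {\em length} $0\le s_u\le4K_k+1$, determined by $\mathcal F$, with two properties. First, its fault belongs to a list $\mathcal L_k(s_u)$ of at most $2^{s_u}$ entries. The lists depend only on the codes up to level $k$, and $\mathcal L_k(0)$ contains only the trivial fault. We call $u$ bad if $s_u>0$. Second, for every set $S$ of level-$k$ locations,
\beq
\Big\langle\prod_{u\in S}2^{\rho_ks_u}\,[s_u>0]\Big\rangle\le\left(p\,2^{-e_k}\right)^{|S|}, \label{moment}
\eeq
with $0<\rho_k\le1$. Here $[\cdot]$ is an indicator and the average is over $\mathcal F$. There are only $2^{4K_k+1}$ possible faults on two sites. Equation~(\ref{base}) therefore proves the hypothesis for $k=1$, with $s_u=4K_1+1$ for bad locations, $\rho_1=1/(4K_1+1)$ and $e_1=t/2$.

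For $k\ge2$, group $m$ sites of level $k-1$ into one site. Two qubits in each are reserved as a bus, and the other $\nu=m(K_{k-1}-2)$ form the block. For an integer $\theta$ chosen below, this level uses
\beq
r=10\theta,\qquad K_k=\nu-r,\qquad g=4K_k+1,
\eeq
with $\nu\ge2r$. Votes use $\theta$ in place of $t$, and a fault now means a bad location of level $k-1$. Even and odd sites use independent random Clifford operations $U$, and the logical operators are $\bar P=UPU^\dagger$.

Sweeps at this level use a cat of at most two bus qubits. We start with a carrier qubit in $\ket+$. To copy it, we prepare another bus qubit in $\ket+$, measure $ZZ$, and correct the new qubit. To move it to an adjacent site, we copy it and release the original onto the identity. The carrier visits every code qubit $j$ in turn, and a copy is released onto the factor of $G$ at $j$. Releasing the carrier onto the identity completes the measurement of $G$. For an operator on two blocks $A$ and $B$, it is essential that the order of visits alternates, $A_1,B_1,A_2,B_2,\dots$

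Measuring the carrier in the $Y$ basis instead applies $e^{\pm i\pi G/4}$, where the two signs differ by a Pauli correction. Up to a Pauli operator, any Clifford operation is a product of $O(\nu)$ such rotations~\cite{smolin}. We encode by preparing $r$ qubits in $\ket0$ and applying $U$, and undo this with $U^\dagger$. The timetable can be taken independent of the codes, and $V_k$ is polynomial in $\nu$.

A faulty sweep leaves an error $D\,G|_M$. Here $D$ is the product of the errors placed directly on code qubits. The second factor is $G$ restricted to the set $M$ of qubits where the outcome $z$ of the release was flipped. These flips depend only on $X$ errors on the bus and on flips of $Z$ and $ZZ$ outcomes, so $D$ and $M$ are independent of $G$. A fault can toggle the current copy, which changes one element of $M$, and the carrier, which changes all later elements. Along the order of visits, membership in $M$ thus changes at most twice per fault.

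A {\em scenario} specifies $P$, the parity of its first site, and a collection of faults $v$ in a region. Each fault is given by its position, its length $s_v$ and an entry of $\mathcal L_{k-1}(s_v)$. The {\em cost} of the scenario is
\beq
W=\sum_v(s_v+d). \label{cost}
\eeq
We choose the integer $d=O(\ln\nu)$ large enough that fewer than $d$ bits specify $P$, the parity, a position and a length. A nonempty scenario can then be written in fewer than $W$ bits. Hence there are fewer than $2^W$ nonempty scenarios of cost at most $W$. The error of a scenario is the product of the errors that its faults leave, without recoveries.

We claim that the codes can be chosen with the following property. If two scenarios for the same $P$ have costs at most $\theta$ and errors with equal syndromes, the product $E$ of these errors is generated by the stabilizers and $\bar P$. To see this, fix the two scenarios and write
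\beq
E=D\,\bar P|_M\prod_iG_i|_{M_i}. \label{form}
\eeq
At most $2\theta$ generators appear, and $D$, $M$ and the $M_i$ do not depend on the codes being chosen. On each block, condition on these generators and on the part of $\bar P$ in that block. By Eq.~(\ref{undet}), the probability that $E$ has zero syndrome on the block but lies outside the group they generate is at most $2^{2\theta+2-r}$.

If this happens on neither block, the property can fail only when $\bar P=\bar P_A\bar P_B$ acts on two blocks and $E$ equals just one of $\bar P_A,\bar P_B$ times some of the generators in Eq.~(\ref{form}). Consider $\bar P_B$; the other case is symmetric. Then Eq.~(\ref{form}) expresses both $\bar P_A$ on $A\cap M$ and $\bar P_B$ on $B\setminus M$ in terms of $D$ and those generators. Membership in $M$ changes at most $4\theta$ times along the alternating order. Therefore
\beq
|A\cap M|+|B\setminus M|\ge\nu-4\theta\ge\nu/2,
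\eeq
and one of the two sets has at least $\nu/4$ qubits. On that block, condition only on the generators in Eq.~(\ref{form}). For each of at most $2^{2\theta}$ products of them, Eq.~(\ref{witt}) bounds the probability that the logical operator takes the prescribed values by $2^{2\theta+1-\nu/2}$. There are at most $2^{2\theta}$ pairs of scenarios that are not both empty. The total failure probability is thus at most
\beq
2^{2\theta}\left(2^{2\theta+3-r}+2^{4\theta+2-\nu/2}\right)\le2^{6\theta+3-r}<1,
\eeq
which proves the claim.

We fix such codes. As the recovery we take the error of any scenario for $P$ with cost at most $\theta$ and the observed syndrome, if one exists. Checks use the scenarios of an idle site. Let $W_u$ be the cost of all faults in the region of $u$. If $W_u\le\theta$, both conditions for a trivial fault hold, and we set $s_u=0$. Otherwise we set $s_u=\min(W_u,4K_k+1)$. For $s\le4K_k$, the list $\mathcal L_k(s)$ consists of the trivial fault and the faults obtained by running scenarios of cost at most $s$, followed by fault-free checks. It has at most $2^s$ entries. The list $\mathcal L_k(4K_k+1)$ contains all faults. This covers forced anchors, which imply $W_u\ge g$.

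To prove Eq.~(\ref{moment}), choose numbers $e_k,\gamma_k>0$ and put
\beq
\rho_k=\rho_{k-1}-\gamma_k\rho_1,\qquad\theta=\lceil e_k/(\gamma_k\rho_1)\rceil .
\eeq
A bad location has $W_u>\theta$, so $2^{\rho_ks_u}\le2^{-e_k}2^{\rho_{k-1}W_u}$. We sum over the possible sets of faults in the regions of $S$, which are nonempty and disjoint, and apply Eq.~(\ref{moment}) at level $k-1$ to their union. Each $u\in S$ contributes a factor of at most
\beq
2^{-e_k}\left[\left(1+2^dp\,2^{-e_{k-1}}\right)^{V_k}-1\right].
\eeq
This is at most $p\,2^{-e_k}$, which completes the induction, provided that
\beq
2^dV_k\le2^{e_{k-1}-k}. \label{cond}
\eeq

We next choose the number of levels $\kappa$ and their sizes. If $\log_2N\le e_1$, take $\kappa=1$. Otherwise start from $e_\kappa=\log_2N$ and set $e_{k-1}=(\log_2e_k)^2$, replacing the first value that does not exceed $e_1$ by $e_1$. Then $\kappa=O(\log^*N)$, where $\log^*$ is the iterated logarithm, and $e_{k+1}\ge2e_k$ for $2\le k<\kappa$. Take $\gamma_k=2^{-k-1}$ for $2\le k<\kappa$ and $\gamma_\kappa=1/4$. Their sum is at most $1/2$, so all $\rho_k$ are positive. Let the block size $\nu_k$ be the least multiple of $K_{k-1}-2$ that is at least $4r/(\gamma_k\delta)$. With $\nu_1=\ell$,
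\beq
\nu_k\le\nu_{k-1}+O\!\left(\frac{\ell e_k}{\gamma_k^2\delta}\right),\qquad
\nu_k=O\!\left(\frac{4^k\ell e_k}{\delta}\right). \label{sizes}
\eeq
It follows that $k+\log_2(2^dV_k)=O(k+\ln e_k+\ln(\ell/\delta))$. Here $k=O(\ln e_{k-1})$, $\log_2e_k\le\sqrt{e_{k-1}}$, and $\ln(\ell/\delta)$ is an arbitrarily small fraction of $e_1$. Thus Eq.~(\ref{cond}) holds for $C_0$ large.

A run consists of the $n$ stream qubits of one level-$\kappa$ site, and delivers $K_\kappa$ pairs. The first level loses a fraction $(r+w)/(\ell+w)\le\delta/2$ of the qubits. The higher codes lose at most $\sum_k\gamma_k\delta/4\le\delta/8$. The buses lose $\sum_{k<\kappa}2/K_k\le\delta/8$, because $K_1\ge7t^2/\delta$ and $K_k\ge20/(\gamma_k\delta)$. Hence $K_\kappa\ge(1-\delta)n$, and $n\le2\nu_\kappa$. For $\kappa>1$ we have $4^\kappa e_{\kappa-1}=O(e_\kappa)$, so Eq.~(\ref{sizes}) gives $\nu_\kappa=O(\ell e_\kappa/\delta)$. This proves Eq.~(\ref{time}).

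The chain itself encodes and decodes, one level at a time~\cite{knill}. It provides $\lfloor(N-1)/2\rfloor$ steps of level 0, and a spare node, if any, makes plain Bell measurements. Given $T$ steps of level $k-1$, we idle if $k>\kappa$ or $T<3\tau_k$. Otherwise we encode, treat the next $\lfloor T/\tau_k\rfloor-2$ steps of level $k$ by the same rule, decode, and idle for the remainder. Call a location of level $k-1$ {\em exposed} if it lies in the encoder, the first level-$k$ step, the decoder or the idle period. At level 0 we include the end nodes and the spare node. A level-$k$ site has at most $V_k$ exposed locations of level $k-1$, and there are at most $N$ locations of level $\kappa$.

To obtain the fidelity, fix a level-1 site. Let $\chi$ be the event that some level-$\kappa$ location is bad, or that for some $k\ge2$ the level-$k$ site containing ours has a bad exposed location of level $k-1$. By Eqs.~(\ref{moment}) and (\ref{cond}),
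\beq
\Pr(\chi)\le Np\,2^{-e_\kappa}+\sum_{k=2}^\kappa V_k\,p\,2^{-e_{k-1}}\le2p .
\eeq
Suppose that $\chi$ does not occur. The highest level in use then preserves the delivered qubits of our site. Descending through the levels, so does each run of level $k\ge1$, because the encoder, decoder and idle period that it contains are fault-free. The anchor of our level-1 decoder is not forced, since otherwise the last level-1 location would be bad. The error on these qubits is therefore determined by the faults in the exposed physical locations of our site, and vanishes if there are none. Thus $1-F\le(V_1+2)p$, which is Eq.~(\ref{fid}).

For the entropy, reveal whether $\chi$ occurs and which exposed physical locations are faulty. This information has entropy at most $h(2p)+V_1h(p)$. If $\chi$ does not occur and there are $f$ such faults, at most $2^{cf}$ Bell outcomes are possible on the site. If $\chi$ occurs, at most $4^\ell$ are possible. The entropy of the site is at most
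\beq
h(2p)+V_1h(p)+cV_1p+4\ell p=O(\ell\Lambda^5h(p)).
\eeq
Summing over the $n/(\ell+w)$ sites proves Eq.~(\ref{ent}).

These results leave little room for improvement in scaling. Random bilateral Pauli operations make the output Bell diagonal, with entropy $H$. Users with ideal processors can then distill at least $(1-\delta)n-H$ perfect pairs per run by hashing many independent runs~\cite{hashing}. For small $p$, the choice $\delta=Cp\ln^7(1/p)$ gives a yield per cycle of
\beq
R\ge1-O\!\left(p\ln^7(1/p)\right)
\eeq
for every $N$. For comparison, allow nodes of unlimited size with perfect operations, and replace each link pair independently by the maximally mixed state with probability $p$. This noise obeys Eq.~(\ref{noise}). Distillable entanglement is bounded by the relative entropy of entanglement~\cite{vedral}, so already one link limits the yield to $1-h(3p/4)$. The loss $1-R$ of the two-qubit repeater is thus optimal up to a power of $\ln(1/p)$.

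The same noise bounds the duration of a run, by an argument like that of Ref.~\cite{choe}. With probability $1-(1-p^n)^N$, some link supplies no entanglement in $n$ cycles. Alice and Bob then share a separable state. Any protocol that always delivers a pair therefore has $F\le(1+e^{-Np^n})/2$, and $F\ge3/4$ requires
\beq
n\ge\ln N/\ln(1/p).
\eeq
At fixed $p$ and $\delta$, Eq.~(\ref{time}) is optimal up to a constant factor.

The protocol also applies to planar networks. Give each physical location its own device, in an $(N+1)\times n$ grid. Wherever a memory qubit is kept from one cycle to the next, teleport it between the two devices. The schedule is fixed and consists of Clifford operations, so Bob can account for the teleportation byproducts, and all devices can act simultaneously. A fault in a teleportation is a fault on the memory qubit. If the faulty devices obey Eq.~(\ref{noise}), Eqs.~(\ref{time})--(\ref{ent}) hold unchanged. A strip of bounded devices of width $n=O(\ln N)$ thus creates $(1-\delta)n$ pairs over distance $N$ in constant time, up to Pauli corrections. This improves both the width and the yield of Ref.~\cite{harley}, and answers the question of Ref.~\cite{cao} for Bell-pair generation.

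We close with some practical remarks. The hardware is of the kind proposed in Ref.~\cite{childress}, for instance an electron spin and a nuclear spin in diamond. If a link attempt succeeds with probability $P_{\rm link}$, then $\lceil\ln(2/p)/P_{\rm link}\rceil$ attempts per half cycle keep the probability of a missing pair below $p/2$. Our rates refer to this clock, and the memory must survive one cycle of it regardless of $N$. Bob's correction is available only after the classical messages have arrived and been processed, so the users must measure or store their qubits in the meantime. The codes are obtained by a probabilistic argument, and the recovery tables have size polynomial in $N$ at fixed $\delta$. We have not optimized the constants. The threshold that follows from our proof is far below the percent-level errors that Ref.~\cite{childress} tolerates with ideal memories, so the improvement is asymptotic.

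In conclusion, below a constant threshold, two noisy qubits per node suffice for quantum communication with a rate, a fidelity and a repeater storage time that do not depend on distance. The rate approaches that of a single link as the noise decreases, and the duration of a run has the optimal logarithmic scaling. It remains to find codes that realize this behavior at experimentally accessible error rates.

\end{document}
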